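\documentclass[12pt]{article}
\usepackage{amsmath}

\title{A NOTE ON THE BEST POSSIBLE HIGHER DERIVATIVE TERMS IN THE SKYRME MODEL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Skyrme Model stabilized by powers of the kinetic term is
optimized over all non-negative coefficients. With the Nucleon and Delta
masses as input, the least upper bounds of $F_\pi$ and $g_A$ are shown to be
$172\pm1$ MeV and $0.97\pm0.01$, and one sequence of Lagrangians approaches
both. A second sequence, built from a different invariant, gives $173$ MeV
and $1.04$. We also prove that $g_A<1.14$ for every positive series in the
kinetic, Skyrme and sextic terms.
\end{abstract}

\newpage

\noindent The Skyrme Model \cite{Skyrme} describes the Nucleon as a soliton of
an SU(2) field $U$ with kinetic Lagrangian
\begin{equation}
L_1={F_\pi^2\over16}\int d^3r\,{\rm Tr}\left(\partial_\mu U\partial^\mu U^+\right),
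\end{equation}
to which terms with more derivatives must be added to prevent collapse
\cite{Derrick}. The slow rotations of the hedgehog
$U=\exp(i\tau\cdot\hat r\,F)$ have the energies $M+l(l+2)/8I$, where $M$ is the
classical energy, $I$ is the inertia moment and $l$ is twice the spin
\cite{ANW}. The masses $M_N=939$ MeV and $M_\Delta=1232$ MeV fix
\begin{equation}\label{input}
M=865.75\ {\rm MeV},\qquad 1/I=586/3\ {\rm MeV}.
\end{equation}
With Skyrme's stabilizer one then finds $F_\pi=129$ MeV and $g_A=0.61$, far
below the experimental $186$ MeV and $1.27$.

Dub\'e and Marleau \cite{DM} raised these values to $146$ MeV and $0.71$ by
summing terms of all orders. Ananias Neto \cite{AN} used the powers of the
kinetic term, chose coefficients which sum to an exponential, and obtained
$144$ MeV and $0.80$. The best values known to us for massless pions alone and
the input (\ref{input}) are $166$ MeV and $0.89$. They were found by Dion,
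Marleau and Simon \cite{DMS} with a Born-Infeld action. These authors saw the
strain saturate in the centre of the soliton, which recalls the two-phase
solutions of \cite{GR}. They also suggested that the deficit in $g_A$ does not
come from the choice of model.

In this note we find the best that any choice of non-negative coefficients in
\cite{AN} can do, we go beyond it with another stabilizer, and we prove the
suggestion of \cite{DMS} for a large class of Lagrangians. No numerical
integration is used. The constants are enclosed by means of explicit
polynomials.

Put $U=\phi_0+i\tau\cdot\vec\phi$ and measure lengths by $x=eF_\pi r$, where
$e$ is a dimensionless parameter. Following \cite{Manton}, we take the
Lagrangian density $-{1\over8}e^2F_\pi^4\,W$ to be a function of the strain
$D_{kl}=-\partial_\mu\phi_k\partial^\mu\phi_l$. For the hedgehog the nonzero
eigenvalues of $D$ are $b=F'^2$ and, twice, $a=\sin^2F/x^2$. The kinetic,
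Skyrme and sextic terms are
\[
\sigma_1=b+2a,\qquad \sigma_2=2ab+a^2,\qquad \sigma_3=a^2b .
\]
We consider three families,
\begin{align*}
{\rm I}:&\quad W=f(\sigma_1)=\sigma_1+\textstyle\sum_{n\ge2}k_n\sigma_1^n,
   \qquad k_n\ge0\ \hbox{not all zero},\\
{\rm II}:&\quad W=\sigma_1+\tfrac1n\,{\rm tr}D^n=\sigma_1+\tfrac1n(b^n+2a^n),
   \qquad n\ge2,\\
{\rm III}:&\quad W=\Phi(\sigma_1,\sigma_2,\sigma_3).
\end{align*}
Here $\Phi$ is $\sigma_1$ plus any series in the other nonconstant monomials
with non-negative coefficients. Family I is that of \cite{AN}, where
$f=\sigma_1\exp\sigma_1$ was chosen. The terms ${\rm tr}D^n$ were proposed by
Marleau \cite{M93}, who left their solitons open. Family III contains family I,
the Skyrme Model with or without the sextic term, and the action of \cite{DMS}.

Write $p=\partial W/\partial b$ and $q={1\over2}\,\partial W/\partial a$. In all
three families $p,q\ge1$, and $p,q=1+O(a+b)$ for small strains. The variational
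equation is
\begin{equation}\label{EL}
P'=-q\sin2F,\qquad P\equiv-x^2pF' .
\end{equation}
By a soliton we mean a solution of finite energy with $F'<0$, $F(0)=\pi$ and
$F(\infty)=0$, whose strains lie inside the domain of convergence of $W$. In
family III we also ask that it be regular ($C^1$) at the origin. We shall see
that $x^2F$ tends to a constant $B$. A rotation moves $\phi$ along the
eigenvectors of eigenvalue $a$, so the inertia moment carries the weight $q$.
Thus, as in \cite{ANW,AN},
\[
M={\pi F_\pi\over3e}\,m,\qquad I={2\pi\over3F_\pi e^3}\,j,\qquad
g_A={2\pi B\over3e^2},
\]
\[
m={3\over2}\int_0^\infty x^2W\,dx,\qquad j=\int_0^\infty x^2q\sin^2F\,dx .
\]
Eliminating $e$ and using (\ref{input}), we have
\begin{equation}\label{obs}
\begin{split}
F_\pi&=\Big({18M^3\over\pi^2I}\,{j\over m^3}\Big)^{1/4}
      =693.4\,\Big({j\over m^3}\Big)^{1/4}\ {\rm MeV},\\
g_A&=\sqrt{2MI}\,{B\over\sqrt{mj}}=2.9773\,{B\over\sqrt{mj}} .
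\end{split}
\end{equation}
Our results are the following.

\medskip\noindent{\bf (a)} {\it Every soliton of family I has $F_\pi<F_\pi^*$
and $g_A<g_A^*$, where the constants, defined by {\rm(\ref{obs})} and
{\rm(\ref{star})}, satisfy
\begin{equation}\label{best}
171\ {\rm MeV}<F_\pi^*<173\ {\rm MeV},\qquad 0.96<g_A^*<0.98 .
\end{equation}
The hedgehogs of least energy for $W=\sigma_1+{1\over n}(\sigma_1/3)^n$ approach
both constants as $n\to\infty$.}

\medskip\noindent{\bf (b)} {\it For the hedgehogs of least energy in family II,
$F_\pi$ and $g_A$ converge as $n\to\infty$. To three figures the limits are
$173$ MeV and $1.04$.}

\medskip\noindent{\bf (c)} {\it Every soliton of family III has $g_A<1.14$ and,
whatever the input masses, $g_AF_\pi^2<0.048\,M^2$.}

\medskip
We begin with some general properties of (\ref{EL}). For the polynomial members
of I and II a hedgehog of least energy exists by the direct method. Indeed $W$
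is convex in $F'$, and a bound on the energy gives
$|\pi-F|\le Cx^{1-3/2n}$ and $|F|\le Cx^{-1/2}$, where $n$ is the degree of $W$.
Truncation lets us take $0\le F\le\pi$. The minimizer is smooth for $x>0$, and
uniqueness for (\ref{EL}) gives $0<F<\pi$. Let $F(x_0)=\pi/2$. The profile
$\pi/2+{\rm sign}(x_0-x)\,|F-\pi/2|$ has the same energy and so is also smooth.
Hence $x_0$ is the only point where $F=\pi/2$, and $P$ increases before $x_0$
and decreases after it. A value $P\le0$ would then contradict one of the
boundary conditions. So the minimizer is a soliton.

For any soliton $P$ is positive and bounded. Hence $F'=O(x^{-2})$,
$F=O(x^{-1})$ and $p,q=1+O(x^{-4})$ at infinity. The function $\Omega=xP+x^2F$
satisfies
\begin{equation}\label{Omega}
|\Omega'|=\big|(1-1/p)P+x(2F-q\sin2F)\big|\le Cx^{-3}\,\Omega ,
\end{equation}
so it has a finite positive limit $3B$. The bounded function $x^2F$ obeys
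$x(x^2F)'=3x^2F-3B+o(1)$, and therefore
\begin{equation}\label{asy}
x^2F\to B,\qquad xP\to2B .
\end{equation}
Equation (\ref{EL}) also gives, for $\Pi=2bp-W$,
\begin{equation}\label{Pi}
x\Pi'=-4(bp-aq),\qquad (x^3\Pi)'=x^2(2bp+4aq-3W).
\end{equation}
Since $P$ is bounded, $x^2bp=P|F'|$ and $x^2aq=q\sin^2F$ are integrable. So
$x^3\Pi$ vanishes at both ends and $m=\int x^2(bp+2aq)\,dx$.

We now use $F$ as the independent variable and denote $d/dF$ by a dot. Put
\[
s=\sin F,\quad c=\cos F,\quad G=\pi-F,\quad y={1\over u}=-xF',\quad
\theta={q\over p},\quad \kappa=-{xp'\over p}.
\]
Then $P=xpy$, and
\begin{gather}
\dot x=-ux,\qquad \dot P=P\theta u^2\sin2F,\label{flow}\\
\dot y=1-\kappa+\theta u\sin2F,\label{yeq}\\
m=\int_0^\pi P\,(1+2\theta s^2u^2)\,dF,\qquad
j=\int_0^\pi Px^2\theta s^2u^2\,dF.\label{mj}
\end{gather}
The rescaling $(x,P)\to(\ell x,\ell P)$ preserves (\ref{flow}). It multiplies
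$m,B,j$ by $\ell,\ell^2,\ell^3$ and leaves (\ref{obs}) unchanged.

The best soliton will consist of a tail and a core. The tail is the decaying
solution of the pure sigma model, $p=q=1$. It is described on $0<F\le\pi/2$ by
the solution $y_0\sim2F$ of
\begin{equation}\label{tail}
\dot y_0=1+\sin2F/y_0 .
\end{equation}
The right side does not increase with $y_0$. So a positive function which
vanishes at $F=0$ and satisfies (\ref{tail}) with $\le$ (with $\ge$) lies below
(above) $y_0$. In particular $2s\le y_0\le2F$. Along the tail,
\begin{equation}\label{tailint}
B=x^2\beta(F),\qquad \int_x^\infty x^2\sigma_1\,dx=x(y_0^2-2s^2),\qquad
\int_x^\infty x^2s^2\,dx=x^3N(F).
\end{equation}
The second formula comes from (\ref{Pi}), and the other two define functions
with $y_0\dot\beta=2\beta$ and $y_0\dot N=3N+s^2$. The Taylor polynomials
\begin{gather*}
\tilde y=2F-\tfrac4{21}F^3+\tfrac{116}{8085}F^5-\tfrac8{33957}F^7,\\
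\tilde\beta=F+\tfrac1{21}F^3+\tfrac{13}{8085}F^5,\qquad
\tilde N=F^2+\tfrac1{105}F^4+\tfrac{62}{24255}F^6
\end{gather*}
satisfy, for $F\le\pi/2$,
\begin{equation}\label{err}
\begin{gathered}
0\le\tilde y-y_0\le7\cdot10^{-6}F^9,\qquad
0\le\ln(\tilde\beta/\beta)\le6\cdot10^{-5}F^6,\\
0\le\tilde N-N\le6\cdot10^{-5}F^8 .
\end{gathered}
\end{equation}
To see this, substitute $\tilde y$ and use the alternating series of the sine.
One finds $0\le\tilde y\dot{\tilde y}-\tilde y-\sin2F\le10^{-4}F^9$ and
$\tilde y\ge1.61F$. Hence $\tilde y\ge y_0$, and the derivative of
$\tilde y-y_0$ is at most $10^{-4}F^8/1.6$. This gives the first estimate and
$y_0\ge1.6F$. Next,
\[
0\le y_0\dot{\tilde\beta}-2\tilde\beta\le5\cdot10^{-4}F^7,\qquad
0\le y_0\dot{\tilde N}-3\tilde N-s^2\le5.2\cdot10^{-4}F^8 .
\]
These residuals, multiplied by $1/(y_0\tilde\beta)$ and by $x^3/y_0$, are the
derivatives of $\ln(\tilde\beta/\beta)$ and of $x^3(\tilde N-N)$. Integrating
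them, and using that $x^3F^2$ increases with $F$, we get the other two estimates.

The core is the profile with constant $\sigma_1=3$, that is, $3x^2=y^2+2s^2$.
Write it as $y_c=s/Z(v)$ with $v=1+c$. Then $\dot x=-ux$ becomes
\begin{equation}\label{core}
v(2-v)\,{dZ\over dv}=-Z(1+2Z^2)(Z+v-1),\qquad Z(0)=1 .
\end{equation}
The origin is a Briot-Bouquet singular point with exponent $-3/2$, so there is
an analytic solution $Z=1-{3\over5}v+\dots$. It cannot cross the line $Z=1-v$,
on which $dZ/dv=0$. Hence $Z$ decreases and $Z\ge1-v=-c$. It follows that
$dy_c/dG=1+2Z(Z+c)>0$.

Since $y_0$ increases with $F$ and $y_c$ decreases, they meet at most once. We
shall find that they meet at an angle $F_c<\pi/2$. Define $y_*=1/u_*$ to be
$y_0$ for $F\le F_c$ and $y_c$ for $F\ge F_c$. Define $x_*$ and $P_*$ by
(\ref{flow}) with $\theta=1$, normalized by $\sigma_1=3$ in the core and
$P_*=x_*y_*$ in the tail. Define $B_*,m_*,j_*$ by (\ref{asy}) and (\ref{mj}).
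Near the origin $x_*\sim G$ and $P_*\sim{\rm const}\cdot G^2$. We shall need
\begin{equation}\label{J}
J={1\over P_*x_*^2}\int_F^\pi P_*x_*^2s^2u_*^2\,dF,\qquad
-\dot J=u_*^2(s^2+J\sin2F)-2u_*J .
\end{equation}
In the core we put $J=y_c\,\alpha(v)$, and this equation becomes
\begin{equation}\label{alpha}
v(2-v)\,{d\alpha\over dv}=Z^3-Z(3+2Z^2)\,\alpha,\qquad \alpha(0)=1/5 .
\end{equation}
The identities (\ref{Pi}) hold for this profile with $W=\sigma_1$ and
$p=q=P_*/(x_*y_*)$, because at each point either $p=1$ or $\sigma_1'=0$. So
$m_*={3\over2}\int x^2\sigma_1\,dx$. If $R$ is the radius of the core,
(\ref{tailint}) now gives
\begin{equation}\label{star}
m_*=2R(y_0^2-s^2),\qquad B_*=R^2\beta,\qquad j_*=R^3(N+\alpha y_0^2),
\end{equation}
where $3R^2=y_0^2+2s^2$ and all functions are taken at $F_c$.

To evaluate (\ref{star}), put $h=v-0.6$ and
\[
\tilde Z=0.6872-0.4566h+0.0847h^2-0.0387h^3,\qquad
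\tilde\alpha=0.145-0.083h+0.014h^2 .
\]
We claim that for $0\le v\le1.23$
\begin{equation}\label{err2}
|Z-\tilde Z|\le0.0008,\qquad|\alpha-\tilde\alpha|\le0.0031 .
\end{equation}
Substitute $\tilde Z$ and $\tilde\alpha$ in (\ref{core}) and (\ref{alpha}). The
left sides minus the right sides are, in units of $10^{-3}$,
\begin{gather*}
(0.23-3.23h^2+7.55h^4+4.88h^6)+h(0.43-7.57h^2+23.98h^4-6.82h^6)+\epsilon_1,\\
(-1.20+10.91h^2-19.88h^4)+h(-7.20+25.25h^2)+\epsilon_2 .
\end{gather*}
Since $|h|\le0.63$, the omitted terms and the rounding give
$|\epsilon_1|\le0.11$ and $|\epsilon_2|\le0.3$. In the first line both brackets
are convex in $h^2$, and the two terms are at most $0.45$ and $0.5$ in modulus.
In the second line they are at most $1.2$ and $1.8$. So the residuals do not
exceed $1.1\cdot10^{-3}$ and $3.3\cdot10^{-3}$.

Cut the range of $v$ at $0.3$, $0.6$ and $0.9$. On the four pieces, a value of
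$Z$ within $0.0008$ of $\tilde Z$ has
\begin{equation}\label{pieces}
Z\ge0.83,\ 0.686,\ 0.555,\ 0.422,\qquad
Z+v-1\ge-0.001,\ 0.13,\ 0.286,\ 0.455 .
\end{equation}
The $Z$-derivative of the right side of (\ref{core}) is therefore below $-1.5$.
As $1.5\cdot0.0008>1.1\cdot10^{-3}$, the difference $Z-\tilde Z$ cannot leave the
band (\ref{err2}), inside which it starts. Replacing $\tilde Z$ by $Z$ changes
the second residual by less than $10^{-3}$, and $Z(3+2Z^2)>1.41$. The same
argument then gives the bound on $\alpha$.

By (\ref{err}) and (\ref{err2}), $Z<0.4260<s/y_0$ at $F=1.343$, and
$Z>0.4258>s/y_0$ at $F=1.347$. Thus $1.343<F_c<1.347$, and
\begin{equation}\label{num}
\begin{gathered}
8.547<m_*/R<8.589,\qquad 1.464<B_*/R^2<1.471,\\
2.347<j_*/R^3<2.397,\qquad 2.373<R^2<2.383 .
\end{gathered}
\end{equation}
Inserted in (\ref{obs}), these numbers give (\ref{best}).

\medskip
We now prove (a). The first step is that every soliton of family I has
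$y\le y_*$. Here $\theta=1$, and (\ref{yeq}) gives
\begin{equation}\label{mono}
x^3\sigma_1'=2\kappa y^2-4\big[(y+sc)^2+s^4\big],\qquad
\kappa=-x\sigma_1'\,{f''(\sigma_1)\over f'(\sigma_1)} .
\end{equation}
It follows that $\sigma_1'<0$ and $\kappa>0$. By (\ref{yeq}) and the remark after
(\ref{tail}), $y\le y_0$ for $F\le\pi/2$, and the two do not coincide on any
interval. For the core consider $\rho=x\sqrt{\sigma_1}=\sqrt{y^2+2s^2}$. Since
$\sigma_1$ decreases and the energy is finite, $x^3f(\sigma_1)$ is bounded. As
some $k_n$ is positive, $\rho\to0$ at the origin. Also $\sigma_1'<0$ means
\[
{d\rho\over dG}<{\rho\over\sqrt{\rho^2-2s^2}} .
\]
The core satisfies this with equality, and the right side decreases with $\rho$.
Hence $y\le y_c$ for $F\ge F_c$.

Rescale the soliton so that $B=B_*$, and put $X=m/m_*$ and $Y=j/j_*$. We have
$u\ge u_*$, and so $x\le x_*$ by (\ref{flow}). We shall show that
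\begin{equation}\label{XY}
1<Y\le3X-2 .
\end{equation}
This gives $X>1$, and the bounds in (a) follow, because
\[
{g_A\over g_A^*}={1\over\sqrt{XY}}<1,\qquad
\Big({F_\pi\over F_\pi^*}\Big)^4={Y\over X^3}\le{3X-2\over X^3}<1 .
\]
Both parts of (\ref{XY}) are obtained by adding a total derivative to the
integrand, as in the classical field method of the calculus of variations.

For the first part, the product $JPx^2$ vanishes at $F=\pi$ and, by (\ref{asy}),
tends to $j_*$ as $F\to0$. Adding its derivative to the integrand of $j$, we
obtain
\begin{equation}\label{id1}
j-j_*=\int Px^2\Big[(\theta u^2-u_*^2)(s^2+J\sin2F)-2J(u-u_*)\Big]dF .
\end{equation}
We keep $\theta$ for later use. Suppose that
\begin{equation}\label{C1}
J\,(y_*-\sin2F)\le s^2 .
\end{equation}
Then for $\theta\ge1$ and $u\ge u_*$ the integrand is at least
$Px^2Jy_*(u-u_*)^2$, and $Y>1$.

In the core (\ref{C1}) reads $\alpha(1-2Zc)\le Z^2$, so it is enough that
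$\alpha\le Z^2/(1+2Z^2)$. On the four pieces (\ref{pieces}) the right side
exceeds $0.28,\ 0.24,\ 0.19,\ 0.13$. By (\ref{err2}), $\alpha$ is below
$0.21,\ 0.18,\ 0.15,\ 0.125$. In the tail we have $J\le0.3$. This holds at $F_c$,
where $J<0.24$. At a point with $J=0.3$, the bound $y_0\ge2s$ gives
\[
-y_0^2\dot J\le s\,(s+0.6c-1.2)<0 ,
\]
so $J$ cannot pass this value as $F$ decreases. Finally
$s^2-0.3(2F-\sin2F)$ first increases and then decreases on $[0,\pi/2]$, and it is
non-negative at both ends. With $y_0\le2F$ this proves (\ref{C1}).

For the second part put $\Lambda=3j_*/m_*$. By (\ref{num}), $\Lambda>1.9$ and
$B_*<3.6<2\Lambda$. Define
\[
T={1\over P_*}\int_F^\pi P_*\big[\Lambda+(2\Lambda-x_*^2)s^2u_*^2\big]dF,\qquad
H=(2\Lambda-x_*^2)s^2+T\sin2F ,
\]
so that $-\dot T=\Lambda+u_*^2H$ and $T(\pi)=0$. Using $x\le x_*$ and adding the
derivative of $TP$, we find
\[
\Lambda m-j\ \ge\int_0^\pi P\big[\Lambda+(2\Lambda-x_*^2)s^2u^2\big]dF
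=\Lambda m_*-j_*+\int_0^\pi P\,(u^2-u_*^2)\,H\,dF .
\]
If $H\ge0$, this says that $3X-Y\ge2$.

For $F>\pi/2$ the function $K=P_*H/\sin2F$ vanishes at $F=\pi$. Using
$s^2/x_*^2=3Z^2/(1+2Z^2)$ and $c\ge-Z$, we have
\[
\dot K={P_*\over c^2}\Big[\Lambda s^2-{x_*^2\over2}+x_*^2Zc\Big]
\ge{P_*x_*^2\over c^2}\Big[{3\Lambda Z^2\over1+2Z^2}-{1\over2}-Z^2\Big].
\]
The last bracket is concave in $Z^2$ and positive at $Z=0.42$ and at $Z=1$. So
$K\le0$ and $H\ge0$. For $F\le\pi/2$ the bound $y_*\le2F$ gives
$x_*^2s\le x_*^2F\le B_*$. As long as $H\ge0$ on $[F,\pi)$ we have
$T\ge\Lambda(\pi-F)$, and then
\[
H\ge s\,\big[2\Lambda\big(s+(\pi-F)c\big)-B_*\big]\ge s\,(2\Lambda-B_*)>0 .
\]
By continuity $H>0$ all the way down to $F=0$. This proves (\ref{XY}).

It remains to show that the bounds are approached. Let $F_n$ be a hedgehog of
least energy for $W=\sigma_1+{1\over n}(\sigma_1/3)^n$, not rescaled, and put
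$\ell_n=(B_n/B_*)^{1/2}$. The limiting profile $F_*(x)$ has $\sigma_1\le3$
everywhere, by (\ref{mono}) with $\kappa=0$. Using it as a trial function gives
$m_n\le(1+{1\over3n})\,m_*$.

Suppose that $\ell_n\le\ell<1$ along a subsequence. The comparison
$x\le\ell_nx_*$ gives $F_n(x)\le F_*(x/\ell)$. Since
$(\sigma_1/3)^{3/2}\ge a\sqrt b$ and $\pi-F_*(x)\sim x$ at the origin, there are
$\delta>0$ and $\gamma>1$, independent of $n$, with
\[
\int_0^\delta x^2(\sigma_1/3)^{3/2}dx\ \ge\int_0^{\pi-F_*(\delta/\ell)}\sin^2G\,dG
\ \ge\ \gamma\,{\delta^3\over3}.
\]
Jensen's inequality then gives $m_n\ge\gamma^{2n/3}\delta^3/(2n)\to\infty$, a
contradiction. Hence $\liminf\ell_n\ge1$, and $X_n=m_n/(\ell_nm_*)$ has upper
limit at most $1$. By (\ref{XY}), $X_n\to1$ and $Y_n\to1$. This completes (a).

\medskip
To pass these bounds we must leave family I, and we turn to (b). Now
$p=1+b^{n-1}$ and $q=1+a^{n-1}$. The trial function $\max(\pi-x,0)$ shows that
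$m_n$ is bounded, and (\ref{Pi}) gives
\begin{equation}\label{vir2}
\Big(2-{3\over n}\Big)\int x^2(b^n+2a^n)\,dx=\int x^2\sigma_1\,dx
={2n-3\over3n-3}\,m_n\le C .
\end{equation}
H\"older's inequality yields $G_n(x)\le x+o(1)$, locally uniformly. On compact
subsets of $x>0$, therefore, $a$ stays below a constant less than $1$, $q\to1$
and $P_n'$ is bounded. So is $P_n$, since $\int P_n|F_n'|\,dx\le m_n$. We also
have $|F_n'|+|F_n'|^{2n-1}=P_n/x^2$. A subsequence thus converges, locally in
$C^1$, to a solution of
\[
P'=\sin2G,\qquad G'=\min(1,P/x^2),\qquad 0\le G\le x,\qquad G(\infty)=\pi .
\]
The constant in (\ref{Omega}) is uniform in $n$. Hence $B_n\to B$, and large $x$
contributes uniformly little to $m_n$ and $j_n$. By (\ref{vir2}) and H\"older's
inequality, so does small $x$. (For $j_n$ use $x^2qs^2\le x^2+x^4a^n$.) It follows
that
\[
m_n\to{3\over2}\int x^2\sigma_1\,dx,\qquad j_n\to\int x^2s^2\,dx .
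\]

The limit can be identified. Since $\sin2G<2x$, the difference $P-x^2$ decreases
strictly. It cannot be negative everywhere, for we would then have a soliton of
$W=\sigma_1$, which (\ref{Pi}) forbids. So $F=\pi-x$ up to some radius $R_1$,
and beyond it $F$ is a decaying solution of the sigma model. If $R_1<\pi/2$, the
equation $dy/dG=-1+u\sin2G$ keeps $y\le\pi/2$ until $F=\pi/2$, whereas
$y_0(\pi/2)>2.5$. Hence $R_1$ is the unique root of
\[
y_0(\pi-R_1)=R_1 ,
\]
and the whole sequence converges. By (\ref{err}), $1.1302<\pi-R_1<1.1303$. Then
(\ref{tailint}) gives
\begin{align*}
m&=2R_1^3+\tfrac32R_1-\tfrac34\sin2R_1-3R_1\sin^2R_1=14.93,\\
B&=R_1^2\,\beta(\pi-R_1)=4.862,\\
j&=\int_0^{R_1}x^2\sin^2x\,dx+R_1^3\,N(\pi-R_1)=12.92,
\end{align*}
each with an error below $0.1\%$. With (\ref{obs}) this proves (b).

The isoscalar mean square radius converges for the same reasons, to
\[
\langle x^2\rangle={2\over\pi}\Big[\int_0^{R_1}x^2\sin^2x\,dx
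+B\int_0^{\pi-R_1}{s^2\over\beta}\,dF\Big]=3.06 .
\]
We have $\langle r^2\rangle=\langle x^2\rangle\,Im/(2Mj)$. The magnetic moments
follow from $\mu_p+\mu_n=M_N\langle r^2\rangle/3I$ and $\mu_p-\mu_n=2M_NI/3$
\cite{ANW}.

\medskip
We finally prove (c). With $\Phi_i=\partial\Phi/\partial\sigma_i$ we have
$p=\Phi_1+2a\Phi_2+a^2\Phi_3$ and
\begin{equation}\label{pq}
q-p=(b-a)(\Phi_2+a\Phi_3),\qquad bp-aq=(b-a)(\Phi_1+a\Phi_2).
\end{equation}
First we show that $b\ge a$. The solution is analytic for $x>0$, and $b/a\to4$ at
infinity. If the claim fails, there is thus a last maximal interval $(x_1,x_2)$
on which $b<a$. At both ends $b=a$, by regularity if $x_1=0$. By (\ref{Pi}) and
(\ref{pq}), $\Pi$ increases on the interval and decreases to zero after it. So
$\Pi(x_2)>0$ and $\Pi(x_1)<\Pi(x_2)$. On the interval $a$ decreases, because
$x(\sqrt a)'\le\sqrt b-\sqrt a$. But at points with $b=a$ we have
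$W=\sum w_ka^k$ with $w_k\ge0$, and
\[
\Pi/a=\sum_{k\ge1}\big(\tfrac{2k}3-1\big)w_ka^{k-1}
\]
is a non-decreasing function of $a$. This gives $\Pi(x_1)>\Pi(x_2)$, a
contradiction. Hence $b\ge a$ and $\theta\ge1$.

Next, $y\le y_0$ for $F\le\pi/2$. By (\ref{yeq}) it is enough to show that
$\kappa\ge(\theta-1)u\sin2F$ there. At a point where this fails we have
$\dot y>0$, so that $b'<0$. Also $xa'=-2a-bu\sin2F$. Since
$\partial p/\partial b\ge0$ and $\partial p/\partial a\ge2(\Phi_2+a\Phi_3)$, we get
\[
\kappa p=-xp'\ \ge\ 2b\,(\Phi_2+a\Phi_3)\,u\sin2F\ \ge\ (q-p)\,u\sin2F ,
\]
which is the inequality that was supposed to fail.

We can now compare the soliton, on $F\le\pi/2$, with the pure tail having the
same $B$. Let this tail reach $\pi/2$ at the radius $R_2$. By (\ref{flow}), $P$ is
at least the $P$ of the tail at each angle. For $F>\pi/2$ the integrand of $m$ in
(\ref{mj}) is $P\,dG+\tan G\,dP\ge d(GP)$. Therefore
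\[
m\ge R_2\Big(y_0^2-2+{\pi\over2}\,y_0\Big)_{F=\pi/2}>8.404\,R_2 .
\]
For $j$ we use (\ref{J}) and (\ref{id1}) with the tail as reference profile and
$\pi/2$ as upper limit. Now $J(\pi/2)=0$, and the proof of (\ref{C1}) in the tail
applies unchanged. Thus
\[
j\ge R_2^3\,N(\pi/2)>2.561\,R_2^3,\qquad B=R_2^2\,\beta(\pi/2)<1.771\,R_2^2 .
\]
These give $g_A<1.14$ by (\ref{obs}), and
$g_AF_\pi^2=6BM^2/(\pi m^2)<0.048\,M^2$. This completes (c).

The physical values are collected in Table 1. Its first three columns are as
tabulated in \cite{AN}, and the fourth is the best entry of \cite{DMS}. We have
not evaluated the radius and the moments for the limit of family I.

\bigskip
\centerline{TABLE 1 -- Static properties with $M_N$ and $M_\Delta$ as input}
\begin{center}\small
\begin{tabular}{lccccccc}
\hline
 & \cite{ANW} & \cite{DM} & \cite{AN} & \cite{DMS} & Limit I & Limit II & Expt.\\
\hline
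$F_\pi$ (MeV) & 129 & 146 & 144 & 166 & $172\pm1$ & 173 & 186\\
$\langle r^2\rangle^{1/2}_{I=0}$ (fm) & 0.59 & 0.60 & 0.61 & 0.62 & -- & 0.64 & 0.72\\
$\mu_p$ & 1.87 & 1.89 & 1.90 & 1.91 & -- & 1.92 & 2.79\\
$\mu_n$ & $-1.33$ & $-1.32$ & $-1.31$ & $-1.30$ & -- & $-1.28$ & $-1.91$\\
$g_A$ & 0.61 & 0.71 & 0.80 & 0.89 & $0.97\pm0.01$ & 1.04 & 1.27\\
\hline
\end{tabular}
\end{center}

\noindent Both limits have $F_\pi$ and $e$ as their only parameters, and
polynomial Lagrangians of high enough order come as close to them as we wish.
The second limit lowers the errors in $F_\pi$ and $g_A$ to $7\%$ and $18\%$. They
were $23\%$ and $37\%$ in \cite{AN}, and $11\%$ and $30\%$ in \cite{DMS}. The
radius improves a little, and the magnetic moments hardly change, since their
difference is fixed by the input masses.

By (a), no other choice of non-negative coefficients in the series of \cite{AN}
can do better than the first limit. By (c), the experimental $g_A$ stays out of
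reach when Skyrme and sextic factors are allowed as well. Experiment gives
$g_AF_\pi^2\simeq0.050\,M_N^2$, so in family III the measured $F_\pi$ and $g_A$
would need a classical energy larger than the Nucleon mass. We do not claim that
the constants in (c) are sharp, and series with coefficients of both signs, such
as those of \cite{MR}, are not covered. As in \cite{ANW,AN,DMS}, we have kept the
hedgehog ansatz, massless pions and only the term quadratic in the angular
velocity. Within family III the remaining deficit must come from these
approximations or from quantum corrections \cite{MW}.

\end{document}
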